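\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sys}{\mathrm{S}}
\newcommand{\res}{\mathrm{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\uf}{\underline{f}}
\let\al=\alpha \let\be=\beta \let\ga=\gamma \let\ka=\kappa
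\let\la=\lambda \let\om=\omega \let\ve=\varepsilon

\begin{document}

\begin{center}
{\large\bf A short proof of minimal velocity estimates and soft mode bounds\\
for the massless spin-boson model}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a finite-level atom weakly coupled to a field of massless bosons.
De Roeck and Kupiainen proved that the mean number of bosons in a ball
expanding more slowly than free waves approaches a stationary value at a
polynomial rate, and that the mean number of soft bosons is small uniformly in
time. Their proof is a polymer expansion, and it takes a spectral gap and a
boson number bound from their earlier work. We give a short, self-contained
proof of both theorems under the same assumptions. It rests on one weighted
Gronwall-type estimate for the Wick-ordered correlation functions. The bounds
come out slightly stronger, and the bound on the mean boson number becomes a
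corollary.
\end{abstract}

\section{Model and result}

This paper gives a new proof of the two theorems of De Roeck and Kupiainen in
\cite{DK}. These theorems, along with the results of \cite{DK0}, are the input
for the proof of asymptotic completeness in \cite{DGK}, where the physical
background can be found. After stating them, we compare our argument with
earlier work in Section \ref{sec: discussion}.

\subsection{The model}

The Hilbert space is $\mathscr H=\mathscr H_\sys\otimes\Gamma(\frh)$, where the
atomic space $\mathscr H_\sys$ has finite dimension and $\Gamma(\frh)$ is the
bosonic Fock space over $\frh=L^2(\bbR^d)$, with vacuum $\Omega$. Let $\om$ be
the Fourier multiplier $|k|$. The Hamiltonian is
\begin{equation}
H=H_\sys+H_\res+\la D\,\Phi(\phi),\qquad H_\res=\d\Gamma(\om),\qquad
\Phi(f)=a^*(f)+a(f).
\end{equation}
Here $H_\sys$ and $D$ are Hermitian matrices on $\mathscr H_\sys$,
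$\la\in\bbR$, and $[a(f),a^*(g)]=\langle f,g\rangle$, the scalar product being
antilinear in its first entry. Under Assumption \ref{ass: ir} below, $\phi$ and
$\om^{-1/2}\phi$ lie in $\frh$. Hence $\Phi(\phi)(1+H_\res)^{-1/2}$ is bounded,
and $H$ is self-adjoint on the domain of $H_\res$.

\subsection{Assumptions}

The hypotheses are those of \cite{DK}, and they are in force everywhere below.
Fix $0<\al<1$.

\begin{definition}
A function $\psi\in\frh$ belongs to $\frh_\al$ if $\hat\psi$ has bounded
support, is $C^3$ away from $0$, and there are $\be>\al$ and $C<\infty$ with
\begin{equation}\label{eq: symbol}
|\partial_k^m\hat\psi(k)|\le C|k|^{(\be-d+2)/2-|m|},\qquad |m|\le3.
\end{equation}
\end{definition}

\begin{assumption}[$\al$-Infrared regularity]\label{ass: ir}
$d\ge3$ and $\phi\in\frh_\al$.
\end{assumption}

By Lemma \ref{lem: one}, there is then a $\be\in(\al,1)$ such that
\begin{equation}\label{eq: h}
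h(t):=\langle\phi,\e^{-\i t\om}\phi\rangle\qquad\text{satisfies}\qquad
|h(t)|\le C(1+|t|)^{-2-\be}.
\end{equation}
For eigenvalues $e,e'$ of $H_\sys$, with spectral projectors $P_e,P_{e'}$, put
\[
j(e,e'):=2\pi\Tr[P_eDP_{e'}DP_e]\int\d k\,\delta(|k|-(e-e'))\,|\hat\phi(k)|^2 .
\]

\begin{assumption}[Fermi Golden Rule]\label{ass: fgr}
The eigenvalues of $H_\sys$ are simple. From each of them one can descend to
the lowest one, $e_0$, by steps $e\to e'$ with $e'<e$ and $j(e,e')>0$.
\end{assumption}

\subsection{Results}

Let $\caW(\psi)=\e^{\i\Phi(\psi)}$ and
\[
\caD_\al:=\mathrm{Span}\{\psi_\sys\otimes\caW(\psi)\Omega\mid
\psi_\sys\in\mathscr H_\sys,\ \psi\in\frh_\al\}.
\]
We take a unit vector $\Psi_0\in\caD_\al$ and set $\Psi_t=\e^{-\i tH}\Psi_0$.
Let $\theta:\bbR^d\to[0,1]$ be a $C^\infty$ function supported in
$\{|x|\le r_\theta\}$, where $r_\theta<1$. It defines a multiplication operator
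$\theta(x)$ and a Fourier multiplier $\theta(k)$. The positive constants
$\breve C,\breve c$ may depend on the model (that is, on
$d,\al,\phi,H_\sys,D$), on $\Psi_0$ and on $\theta$. They never depend on
$\la$, $t$, $t_c$ or $\delta$.

\begin{theorem}[Soft mode bound]\label{thm: soft}
There is a $\la_0>0$, depending only on the model, such that for
$0<|\la|\le\la_0$ and all $\delta>0$,
\begin{equation}\label{eq: soft}
\sup_{t\ge0}\,\langle\Psi_t,\d\Gamma(\theta(k/\delta))\Psi_t\rangle
\le\breve C\min(1,\delta)^{\al}.
\end{equation}
\end{theorem}

This implies Theorem 1.1 of \cite{DK}, where the bound is
$\breve C\delta^{\al/2}$. Taking $\theta(0)=1$ and $\delta\to\infty$, we also
obtain $\sup_t\langle\Psi_t,N\Psi_t\rangle\le\breve C$ for the number operator
$N$.

\begin{theorem}[Minimal velocity estimate]\label{thm: velocity}
Let $0<|\la|\le\la_0$. For every $t_c>0$, the limit
$a(t_c,\theta):=\lim_{t\to\infty}
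\langle\Psi_t,\d\Gamma(\theta(x/t_c))\Psi_t\rangle$
exists and does not depend on $\Psi_0$. For all $t\ge t_c>0$,
\begin{equation}\label{eq: velocity}
\big|\langle\Psi_t,\d\Gamma(\theta(x/t_c))\Psi_t\rangle-a(t_c,\theta)\big|
\le\breve C\big((1+t)^{-\al}+\e^{-\breve c\la^2t}\big).
\end{equation}
\end{theorem}

The right hand side is at most
$\breve C(1+\la^2t)^{-\al}\le\breve C|\la|^{-2\al}(1+t)^{-\al}$. So the error is
$\caO((1+t)^{-\al})$ uniformly in $t_c\le t$. This is Theorem 1.2 of \cite{DK},
without its restriction $t_c\ge\la^{-2}$.

The dependence on $\la$ needs a comment. In the arXiv version of \cite{DK} the
bound is printed as $\breve C(1+t)^{-\al}$, under a general convention that
$\breve C$ is independent of $\la$. The bound derived there (Lemma 3.4, with
$n=\la^2t$) is $\breve C(1+\la^2t)^{-\al}$, which \eqref{eq: velocity} improves.
With a $\la$-independent constant the printed bound is false, because an
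excited atom is still radiating at times of order $\la^{-2}$. We prove this in
Appendix \ref{app: sharp}, so the exponential term in \eqref{eq: velocity}
cannot be omitted. For $t\ge\breve C\la^{-2}\log(1/|\la|)$ that term is
dominated by the first, and we get the printed bound uniformly in $\la$ as
well.

\subsection{Discussion}\label{sec: discussion}

The proof in \cite{DK} discretises time and expands the dynamics in
operator-valued polymers. These are converted into scalar polymers, estimated
by sums over trees, and resummed by a cluster expansion. It also imports from
\cite{DK0} the gap of the reduced dynamics and the boson number bound, the
latter being proved by another cluster expansion. We know of no other proof of
Theorem \ref{thm: velocity}. Faupin and Sigal \cite{FS} obtained minimal
velocity bounds of a different form by operator methods. Their soft boson
bound for the spin-boson model \cite{FS2} follows the expansion of \cite{DK0}.

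The proof below works in continuous time, contains no sums over graphs, and
uses no result of these papers. Several of its ingredients are familiar.
Equation \eqref{eq: hierarchy} is a version of the hierarchical equations of
motion of Tanimura and Kubo \cite{TK}, and \eqref{eq: pull} is the standard
pull-through formula. The correction \eqref{eq: Q} is an instance of the
perturbed test function method \cite{PSV}; Nathan and Rudner \cite{NR} use a
related near-identity transformation of the reduced density matrix. The
averaged generator in Lemma \ref{lem: gap} is that of Davies \cite{Da}. From
\cite{DK} we borrow the choice of one-particle quantities to estimate, and the
idea of showing first that the soft boson number is linear in time up to a
small error and then that the slope is zero. The step that replaces the
expansions is the choice of weights \eqref{eq: weights}, which controls all
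levels of the hierarchy at once. For other recent work on the accuracy of
Markov approximations, see \cite{AN,Me}.

\subsection{Strategy of the proof and outline of the paper}

The time derivative of a boson number is an expectation of $D\Phi(f)$ for a
suitable $f\in\frh$. It is therefore enough to know how fast such expectations
forget the initial state. This is the content of Proposition \ref{prop: main}.

To prove it, we compare the Wick-ordered correlation functions of two
solutions. They obey a linear hierarchy with two coupling terms, of which one
adds a field operator and the other removes one. After a change of variables,
the first term becomes the Golden Rule damping plus a remainder. The remainder
is small and traceless, so the damping absorbs it. The second term is not
small, but a given field operator $\Phi(f)$ is removed at a rate that is
integrable in time. We absorb this term by giving $f$ a weight that grows at a
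large multiple of that rate.

This is carried out in Section \ref{sec: hierarchy}. In Section
\ref{sec: proofs} we integrate Proposition \ref{prop: main} in time and obtain
both theorems. The bounds on a single free boson are proved in Appendix
\ref{app: one}.

\subsection{Notation}

We write $\langle t\rangle=1+|t|$. For $f\in\frh$ and a bounded operator $b$ on
$\frh$,
\[
f_t=\e^{-\i t\om}f,\qquad b(t)=\e^{\i t\om}b\,\e^{-\i t\om},
\qquad\text{and}\qquad \phi^t=\phi_{-t},
\]
so that $\langle\phi^t,\phi^s\rangle=h(t-s)$. For a finite list
$\uf=(f_1,\dots,f_n)$ in $\frh$, possibly empty, we set
$a(\uf)=a(f_1)\cdots a(f_n)$. The list $\uf_I$ keeps the entries with index in
$I$, the list $\uf\setminus f_i$ omits the $i$th entry, and $(\uf,g)$ has $g$
appended. Matrix-valued correlation functions are measured in the trace norm,
while $\|D\|$ is the operator norm. Constants $C$ depend on the model only. We
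always assume $0<|\la|\le1$.

\section{Hierarchy of correlation functions}\label{sec: hierarchy}

Fix two unit vectors $\Psi_0,\Psi_0'\in\caD_\al$, possibly equal. Constants
$\breve C$ may depend on both. Choose a finite set $\caS\subset\frh_\al$ such
that both vectors are sums of terms $\psi_\sys\otimes\caW(\psi)\Omega$ with
$\psi\in\caS$. Put
\[
E_t(f):=\langle\Psi_t,D\Phi(f)\Psi_t\rangle,\qquad
q_t(f):=\max_{\psi\in\caS}\,\sup_{s\ge t}|\langle f,\psi_s\rangle|,
\]
and define $E'_t(f)$ in the same way from $\Psi'_t=\e^{-\i tH}\Psi_0'$. We call
$f$ \emph{admissible} if $\int_0^\infty\d r\,|\langle f,\phi_r\rangle|<\infty$.
This property is preserved by the free evolution, and every $\phi^t$ has it.
With $\ga>0$ the constant of Lemma \ref{lem: gap} below, let
\begin{equation}
\ve(t):=\max\{\e^{-\ga\la^2t},\langle t\rangle^{-1-\al}\}\quad(t\ge0),
\qquad \ve(t):=1\quad(t\le0).
\end{equation}
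The aim of this section is the following estimate.

\begin{proposition}[Loss of memory]\label{prop: main}
There is a $\la_0>0$, depending only on the model, such that for
$0<|\la|\le\la_0$, $0\le t\le t'$ and admissible $f$,
\begin{align}
|E_t(f)|+|E'_t(f)|&\le\breve C\Big(q_t(f)
 +|\la|\int_0^\infty\d r\,|\langle f,\phi_r\rangle|\Big),\label{eq: main a}\\
|E_t(f)-E'_{t'}(f)|&\le\breve C\Big(q_t(f)
 +|\la|\int_0^\infty\d r\,\ve(t-r)|\langle f,\phi_r\rangle|\Big).
 \label{eq: main b}
\end{align}
\end{proposition}

\subsection{Equations of motion}

For $\tau\ge0$ and $t\ge-\tau$, let $\Xi_t=\e^{\i tH_\res}\Psi_{t+\tau}$. Then
$\Xi_{-\tau}$ is a sum of terms $\psi_\sys\otimes\caW(\psi_\tau)\Omega$, and
\begin{equation}\label{eq: schrodinger}
\i\partial_t\Xi_t=(H_\sys+\la D\Phi(\phi^t))\,\Xi_t .
\end{equation}
The map $t\mapsto\Xi_t$ is $C^1$ in every norm $\|(1+N)^p\cdot\|$, which
justifies the differentiations below. Indeed, a product of $m$ generators from
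\eqref{eq: schrodinger} has norm at most
$C^m\sqrt{(n+m)!/n!}\le C^{n+m}\sqrt{m!}$ on the $n$-boson space, and the
$n$-boson component of $\Xi_{-\tau}$ has norm at most
$\breve C^{n+1}/\sqrt{n!}$. So the Picard iteration for \eqref{eq: schrodinger}
converges in all these norms, locally uniformly in $t$. Its limit is $\Xi_t$,
because its scalar product with $\e^{\i tH_\res}\e^{-\i tH}\Theta$ is constant
for every $\Theta$ in the domain of $H$.

For $\uf=(f_1,\dots,f_n)$, the Wick-ordered correlation function is the matrix
\begin{equation}
G_t(\uf):=\sum_{I\subset\{1,\dots,n\}}
\Tr_\res\,|a(\uf_I)\Xi_t\rangle\langle a(\uf_{I^c})\Xi_t| ,
\end{equation}
where $\Tr_\res$ is the partial trace over the field. In particular,
\begin{equation}\label{eq: low levels}
\Tr G_t(\emptyset)=1,\qquad \Tr[D\,G_t(f_{-t})]=E_{t+\tau}(f).
\end{equation}
On matrices $\rho$, and for $z\in\mathbb C$, define
\[
\caL\rho=-\i[H_\sys,\rho],\qquad \caC\rho=-\i[D,\rho],\qquad
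\caA(z)\rho=-\i zD\rho+\i\bar z\rho D .
\]

\begin{lemma}\label{lem: hierarchy}
With $z_i=\langle f_i,\phi^t\rangle$,
\begin{equation}\label{eq: hierarchy}
(\partial_t-\caL)G_t(\uf)=\la\,\caC\,G_t(\uf,\phi^t)
+\la\sum_{i=1}^n\caA(z_i)\,G_t(\uf\setminus f_i).
\end{equation}
If the $f_i$ are admissible, then, with $\breve C$ independent of $n$, $\uf$ and
$\tau$,
\begin{equation}\label{eq: a priori}
\|G_t(\uf)\|\le\breve C\prod_{i=1}^n2p_t(f_i),\qquad
p_t(f):=q_0(f)+|\la|\|D\|\int_{-\infty}^t\d s\,|\langle f,\phi^s\rangle| .
\end{equation}
\end{lemma}

\begin{proof}
The commutation relations and \eqref{eq: schrodinger} give
\begin{equation}\label{eq: pull}
\i\partial_t\,a(\uf)\Xi_t=(H_\sys+\la D\Phi(\phi^t))\,a(\uf)\Xi_t
+\la\sum_iz_iD\,a(\uf\setminus f_i)\Xi_t .
\end{equation}
Insert this in the definition of $G_t$. The terms with $H_\sys$ produce $\caL$,
and the terms with $z_i$ produce $\caA(z_i)$. The terms with $\Phi(\phi^t)$
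produce $\la\caC G_t(\uf,\phi^t)$, because
\[
\Tr_\res|\Phi(g)\xi\rangle\langle\eta|=\Tr_\res|\xi\rangle\langle\Phi(g)\eta|
=\Tr_\res|a(g)\xi\rangle\langle\eta|+\Tr_\res|\xi\rangle\langle a(g)\eta| .
\]
This proves \eqref{eq: hierarchy}.

Since $a(f)\caW(\psi)\Omega=\i\langle f,\psi\rangle\caW(\psi)\Omega$, we have
$\|a(\uf)\Xi_{-\tau}\|\le\breve C_0\prod_ip_{-\tau}(f_i)$, where $\breve C_0$ is
the sum of the norms of the vectors $\psi_\sys$ in $\Psi_0$. The first operator
on the right of \eqref{eq: pull} is symmetric, so
\[
\|a(\uf)\Xi_t\|\le\|a(\uf)\Xi_{-\tau}\|
+\sum_i\int_{-\tau}^t\d s\,\big(\partial_sp_s(f_i)\big)\,
\|a(\uf\setminus f_i)\Xi_s\| .
\]
Induction on $n$ and the product rule give
$\|a(\uf)\Xi_t\|\le\breve C_0\prod_ip_t(f_i)$. Summing over the $2^n$ sets $I$
gives \eqref{eq: a priori}.
\end{proof}

This already proves \eqref{eq: main a}: take $\tau=0$ in \eqref{eq: low levels}
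and note that
\begin{equation}\label{eq: shift}
q_0(f_{-t})=q_t(f),\qquad
\langle f_{-t},\phi^s\rangle=\langle f,\phi_{t-s}\rangle .
\end{equation}

\subsection{Extracting the damping}

To cancel the first term on the right of \eqref{eq: hierarchy}, we add to
$G_t(\uf)$ the correction
\begin{equation}\label{eq: Q}
Q_t(\uf):=\la\int_t^\infty\d u\,\caC_{u-t}\,G_t(\uf,\phi^u),\qquad
\caC_v:=\e^{-\la^2v}\,\e^{-v\caL}\caC\,\e^{v\caL}.
\end{equation}
Both $G_t(\uf,\phi^u)$ and its $t$-derivative are bounded in $u$, locally
uniformly in $t$. We may therefore differentiate under the integral:
\[
(\partial_t-\caL)Q_t(\uf)=-\la\caC G_t(\uf,\phi^t)+\la^2Q_t(\uf)
+\la\int_t^\infty\d u\,\caC_{u-t}(\partial_t-\caL)G_t(\uf,\phi^u).
\]
Apply \eqref{eq: hierarchy} in the last integral. The term in which $\phi^u$ is
removed equals $\la^2\caM_\la G_t(\uf)$, where
\[
\caM_\la:=\int_0^\infty\d v\,\caC_v\,\caA(h(v)).
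\]
Adding \eqref{eq: hierarchy}, we obtain the exact equation
\begin{equation}\label{eq: corrected}
(\partial_t-\caL-\la^2\caM_\la)\big(G_t(\uf)+Q_t(\uf)\big)=R_t(\uf)+S_t(\uf),
\end{equation}
with
\begin{align*}
R_t(\uf)&=\la^2(1-\caM_\la)Q_t(\uf)
 +\la^2\int_0^\infty\d v\,\caC_v\,\caC\,G_t(\uf,\phi^{t+v},\phi^t),\\
S_t(\uf)&=\la\sum_i\Big(\caA(z_i)G_t(\uf\setminus f_i)
 +\la\int_0^\infty\d v\,\caC_v\,\caA(z_i)G_t(\uf\setminus f_i,\phi^{t+v})\Big).
\end{align*}
The range of $\caC_v$ consists of traceless matrices. Hence so does the range
of $\caM_\la$, and $Q_t(\uf)$ and $R_t(\uf)$ are traceless. Note also that
$S_t(\emptyset)=0$.

The next lemma is finite-dimensional. It is the only step of the proof that
needs Assumption \ref{ass: fgr}.

\begin{lemma}\label{lem: gap}
Let $T_t=\e^{t(\caL+\la^2\caM_\la)}$. There is a $\ga>0$ such that, for all
sufficiently small $|\la|$ and all $t\ge0$,
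\[
\|T_t\|\le C,\qquad\text{and}\qquad
\|T_t\rho\|\le C\e^{-2\ga\la^2t}\|\rho\|\quad\text{if }\Tr\rho=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq: h}, $\caM_\la=\caM_0+\caO(\la^2)$. Let $\Pi_z$ be the spectral
projectors of $\caL$, and set
\[
\overline\caM=\sum_z\Pi_z\caM_0\Pi_z,\qquad
Y=\sum_{z\ne z'}\frac{\Pi_z\caM_0\Pi_{z'}}{z'-z}.
\]
Then $[Y,\caL]=\caM_0-\overline\caM$, so that
\begin{equation}\label{eq: similarity}
(1+\la^2Y)^{-1}(\caL+\la^2\caM_\la)(1+\la^2Y)
=\caL+\la^2\overline\caM+\caO(\la^4).
\end{equation}
The $\Pi_z$ are polynomials in $\caL$. Hence $\overline\caM$ and $Y$, like
$\caL$ and $\caM_\la$, map into the space $V_0$ of traceless matrices.

To compute $\overline\caM$, put $D_\nu=\sum_{e-e'=\nu}P_{e'}DP_e$ and
$c_\nu=\int_0^\infty\d v\,\e^{\i v\nu}h(v)$. Then
$\caM_0\rho=\sum_\nu\big(c_\nu[D\rho,D_\nu^*]+\bar c_\nu[D_\nu,\rho D]\big)$.
Writing $D=\sum_\nu D_\nu$ and keeping the terms that commute with $\caL$ gives
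\[
\overline\caM\rho=\sum_\nu\big(2(\mathrm{Re}\,c_\nu)\,D_\nu\rho D_\nu^*
-c_\nu D_\nu^*D_\nu\rho-\bar c_\nu\,\rho D_\nu^*D_\nu\big).
\]
By Fourier inversion,
$2\,\mathrm{Re}\,c_\nu=2\pi\int\d k\,\delta(|k|-\nu)|\hat\phi(k)|^2$. This is
continuous in $\nu$ and vanishes for $\nu\le0$. So in the basis
$|e\rangle\langle e'|$ the first term of $\overline\caM$ strictly lowers
$e+e'$, while the other two are diagonal. Thus $\overline\caM$ is triangular.
Its diagonal entry at $(e,e')$ has real part $-(j_e+j_{e'})/2$, where
$j_e=\sum_{e''}j(e,e'')$. By Assumption \ref{ass: fgr} this is negative except
at $(e_0,e_0)$, where the entry is $0$. Since $\overline\caM$ induces the zero
map on the one-dimensional quotient by $V_0$, its eigenvalues on $V_0$ are the
remaining entries.

Now $\caL$ commutes with $\overline\caM$ and generates isometries. Hence
$\|\e^{t(\caL+\la^2\overline\caM)}\|\le C\e^{-3\ga\la^2t}$ on $V_0$ for some
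$\ga>0$. By Gronwall's inequality, the error in \eqref{eq: similarity} costs a
factor $\e^{C\la^4t}$, and the second claim follows. Finally, for the identity
matrix we have
$T_t\mathbf 1=\mathbf 1+\la^2\int_0^t\d s\,T_s\caM_\la\mathbf 1$. This is
bounded because $\caM_\la\mathbf 1\in V_0$, which gives the first claim.
\end{proof}

\subsection{Weights}

The function $\log\ve$ is nonincreasing, vanishes on $(-\infty,0]$ and is convex
on $[0,\infty)$. Therefore
\begin{equation}\label{eq: eps}
1\le\frac{\ve(s-r)}{\ve(s)}\le\frac1{\ve(r)}
=\min\{\e^{\ga\la^2r},\langle r\rangle^{1+\al}\},\qquad s\in\bbR,\ r\ge0 .
\end{equation}
Given $K\ge1+2\|D\|$ and a waiting time $t_0\ge0$, set $\ve_t=\ve(t-t_0)$. For
admissible $f,f_1,\dots,f_n$, define
\begin{equation}\label{eq: weights}
w_t(f):=\frac1{\ve_t}\Big(2q_0(f)
+K|\la|\int_{-\infty}^t\d s\,\ve_s|\langle f,\phi^s\rangle|\Big),\qquad
W_t(\uf):=\ve_t\prod_{i=1}^nw_t(f_i).
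\end{equation}
Clearly $w_t(f)\ge2p_t(f)$. The waiting time allows the bosons of the initial
state to leave the atom. It is what makes $\la_0$ independent of that state.

\begin{lemma}\label{lem: weights}
There is a $t_0=\breve C\la^{-2}$ such that the following hold for
$t_0\le s\le t$, with $C$ independent of $K$ and with $\be$ as in \eqref{eq: h}.
\begin{enumerate}
\item If $\uf\ne\emptyset$, then
$\partial_tW_t(\uf)\ge K|\la|\sum_i|\langle f_i,\phi^t\rangle|\,
W_t(\uf\setminus f_i)$ for almost every $t$.
\item $W_s(\uf)\le\e^{\ga\la^2(t-s)}W_t(\uf)$ for every $\uf$.
\item $w_t(\phi^t)\le CK|\la|$, and
\[
|\la|\int_0^\infty\d v\,\e^{-\la^2v}w_t(\phi^{t+v})
\le\mu:=|\la|+CK|\la|^{2(\be-\al)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W_t(\uf)=\ve_t^{1-n}\prod_i(\ve_tw_t(f_i))$. All factors are locally
Lipschitz in $t$. For $n\ge1$ the first one is nondecreasing, and
$\partial_t(\ve_tw_t(f))=K|\la|\ve_t|\langle f,\phi^t\rangle|$. This gives
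item 1, and hence item 2 for $n\ge1$. For $n=0$, item 2 is \eqref{eq: eps}.

By Lemma \ref{lem: one}, $q_0(\phi^{t+v})\le\breve C\langle t\rangle^{-2-\al}$
for $v\ge0$. Also $\ve_t\ge\langle t\rangle^{-1-\al}$, whatever $t_0$ is. So we
can choose $t_0=\breve C\la^{-2}$ such that $2q_0(\phi^{t+v})/\ve_t\le\la^2$ for
$t\ge t_0$. Then \eqref{eq: eps} and \eqref{eq: h} give
\[
w_t(\phi^{t+v})\le\la^2+K|\la|\int_0^\infty\d r\,\langle r\rangle^{1+\al}|h(r+v)|
\le\la^2+CK|\la|\langle v\rangle^{\al-\be},
\]
which implies item 3.
\end{proof}

\subsection{Proof of Proposition \ref{prop: main}}

It remains to prove \eqref{eq: main b}. Fix $\tau\ge0$. In this subsection,
$G_t$ stands for the \emph{difference} of the correlation functions of
$\e^{\i tH_\res}\Psi_t$ and of $\e^{\i tH_\res}\Psi'_{t+\tau}$, and likewise for
$Q_t,R_t,S_t$. The linear equation \eqref{eq: corrected} and the bound
\eqref{eq: a priori} remain valid, and now $\Tr G_t(\emptyset)=0$. All constants
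below are independent of $\tau$ and, until $K$ is fixed, of $K$. We assume
$\mu\le1$.

Fix $t_1\ge t_0$, and let $Z$ be the smallest nonnegative number such that
\[
\|G_t(\uf)\|\le Z\,W_t(\uf)\qquad
\text{for all $t\in[t_0,t_1]$ and all lists $\uf$ of admissible functions.}
\]
By \eqref{eq: a priori} and $w_t\ge2p_t$, we have
$Z\le\breve C/\ve_{t_1}<\infty$. Since $\|\caC_v\|\le C\e^{-\la^2v}$, items 1
and 3 of Lemma \ref{lem: weights} give, for $t\in[t_0,t_1]$,
\begin{equation}\label{eq: QRS}
\begin{gathered}
\|Q_t(\uf)\|\le C\mu Z\,W_t(\uf),\qquad
\|R_t(\uf)\|\le CK\mu\la^2Z\,W_t(\uf),\\
\|S_t(\uf)\|\le CK^{-1}Z\,\partial_tW_t(\uf)\qquad(\uf\ne\emptyset).
\end{gathered}
\end{equation}
Suppressing the argument $\uf$, we solve \eqref{eq: corrected} by Duhamel's
formula:
\[
G_t=-Q_t+T_{t-t_0}(G_{t_0}+Q_{t_0})
+\int_{t_0}^t\d s\,T_{t-s}R_s+\int_{t_0}^t\d s\,T_{t-s}S_s .
\]
The first term is bounded in \eqref{eq: QRS}. For the others we use Lemma
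\ref{lem: gap}.
\begin{itemize}
\item As $\ve_{t_0}=1$, the bound \eqref{eq: a priori} and item 3 give
$\|G_{t_0}+Q_{t_0}\|\le\breve CW_{t_0}$. If $\uf\ne\emptyset$, then
$W_{t_0}\le W_t$. If $\uf=\emptyset$, the matrix is traceless and
$\e^{-2\ga\la^2(t-t_0)}\le W_t$. In both cases the second term is at most
$\breve CW_t$.
\item $R_s$ is traceless. By item 2, the third term is at most
\[
CK\mu Z\,W_t\int_{t_0}^t\d s\,\la^2\e^{-\ga\la^2(t-s)}\le CK\mu Z\,W_t .
\]
\item The fourth term vanishes if $\uf=\emptyset$. Otherwise it is at most
$CK^{-1}Z\int_{t_0}^t\d s\,\partial_sW_s\le CK^{-1}ZW_t$.
\end{itemize}
None of the constants depends on the list $\uf$ or on its length. Hence
\[
Z\le\breve C+C(K\mu+K^{-1})Z .
\]
Choose first $K$ large and then $\la_0$ small, both depending only on the
model, so that Lemma \ref{lem: gap} applies, $\mu\le1$, and
$C(K\mu+K^{-1})\le1/2$. Then $Z\le2\breve C$ for every $t_1$.

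For $t\ge t_0$ and $t'=t+\tau$, it follows from \eqref{eq: low levels} and
\eqref{eq: shift} that
\[
|E_t(f)-E'_{t'}(f)|\le\breve C\,W_t(f_{-t})
=\breve C\Big(2q_t(f)
+K|\la|\int_0^\infty\d r\,\ve(t-r-t_0)|\langle f,\phi_r\rangle|\Big).
\]
By \eqref{eq: eps},
$\ve(t-r-t_0)\le\e^{\ga\la^2t_0}\ve(t-r)\le\breve C\ve(t-r)$, and we get
\eqref{eq: main b}. For $t\le t_0$ we have
$\ve(t-r)\ge\e^{-\ga\la^2t_0}\ge\breve c$, so \eqref{eq: main b} follows from
\eqref{eq: main a} and $q_{t'}\le q_t$. \qed

\section{Proofs of the main theorems}\label{sec: proofs}

\subsection{General tools}

For a bounded self-adjoint operator $b$ on $\frh$, let
$n_t(b)=\langle\Psi_t,\d\Gamma(b)\Psi_t\rangle$, and define $n'_t(b)$ likewise
from $\Psi'_t$. Take $\tau=0$, differentiate
$\langle\Xi_s,\d\Gamma(b(t))\Xi_s\rangle$ in $s$, and use
$\i[\Phi(g),\d\Gamma(b)]=-\Phi(\i bg)$. Integrating over $u=t-s\in[0,t]$ gives
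\begin{equation}\label{eq: number}
n_t(b)=n_0(b(t))-\la\int_0^t\d u\,E_{t-u}(\i b(u)\phi).
\end{equation}
Since $\Psi_0$ is a finite sum of coherent states,
\begin{equation}\label{eq: free part}
|n_0(b(t))|\le\breve C\max_{\psi,\psi'\in\caS}|\langle\psi'_t,b\psi_t\rangle| .
\end{equation}
Finally, $H_\res\le2H+C$ and $\Psi_0$ lies in the domain of $H_\res$. So
conservation of energy gives
\begin{equation}\label{eq: energy}
\sup_t\,\langle\Psi_t,H_\res\Psi_t\rangle\le\breve C .
\end{equation}

\subsection{Minimal velocity estimate}

Let $b=\theta(x/t_c)$, $m_\theta=(1+r_\theta)/2$ and $t_c\le t\le t'$. For
$f=\i b(u)\phi$ we have
$|\langle f,\psi_r\rangle|=|\langle\phi_u,b\psi_{u+r}\rangle|$, so $f$ is
admissible by item 4 of Lemma \ref{lem: one}. Subtract the formulas
\eqref{eq: number} for $n_t(b)$ and $n'_{t'}(b)$. For $u\le t$ apply
\eqref{eq: main b}. For $t<u\le t'$ apply \eqref{eq: main a}, and recall that
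$\ve=1$ on negative arguments. With $s=u+r$, the result is
\begin{align*}
|n_t(b)-n'_{t'}(b)|\le{}&n_0(b(t))+n'_0(b(t'))
+\breve C\int_0^\infty\d u\,\max_{\psi\in\caS}\,\sup_{s\ge\max(t,u)}
|\langle\phi_u,b\psi_s\rangle|\\
&+\breve C\la^2\int_0^\infty\d s\,\ve(t-s)\int_0^s\d u\,
|\langle\phi_u,b\phi_s\rangle| .
\end{align*}
By \eqref{eq: free part} and item 3 of Lemma \ref{lem: one}, the terms in the
first line are at most $\breve C\langle t\rangle^{-1-\al}$. In the second line,
the $u$-integral is at most $\breve C$ for all $s$, by item 4. For
$s\ge m_\theta t$ it is at most $\breve C\langle s\rangle^{-1-\al}$, by item 3.
Splitting the $s$-integral at $m_\theta t$, we obtain
\[
|n_t(b)-n'_{t'}(b)|
\le\breve C\big(\langle t\rangle^{-\al}+\la^2t\,\ve((1-m_\theta)t)\big)
\le\breve C\big(\langle t\rangle^{-\al}+\e^{-\breve c\la^2t}\big),
\]
with $\breve c=(1-m_\theta)\ga/2$. For $\Psi_0'=\Psi_0$, this shows that
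$n_t(b)$ converges, and letting $t'\to\infty$ gives \eqref{eq: velocity}. For
general $\Psi_0'$, it shows that the limits agree. Theorem \ref{thm: velocity}
is proved. \qed

\subsection{Soft boson bound}

Let $b=b_\delta=\theta(k/\delta)$ and $L=1+1/\delta$. Since $b(u)=b$, formula
\eqref{eq: number} says that $\partial_tn_t(b)=-\la E_t(\i b\phi)$. Take
$\Psi_0'=\Psi_0$ in Proposition \ref{prop: main}, and use item 2 of Lemma
\ref{lem: one}. For $t\le t'$ we find
\begin{align*}
|\partial_tn_t(b)|&\le\breve CL^{-1-\al},\\
|\partial_tn_t(b)-\partial_{t'}n_{t'}(b)|&\le\breve C(L+t)^{-2-\al}
+\breve C\la^2\int_0^\infty\d r\,\ve(t-r)(L+r)^{-2-\al}.
\end{align*}
The last bound tends to $0$ as $t\to\infty$. Hence $\partial_tn_t(b_\delta)$ has
a limit $\sigma_\delta$, and $|\sigma_\delta|\le\breve C\delta^{1+\al}$.

We claim that $\sigma_\delta=0$. As $\theta$ is Lipschitz,
$\pm(b_\delta-b_{\delta'})\le\breve C|1/\delta-1/\delta'|\,\om$. By
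\eqref{eq: energy}, the difference $n_t(b_\delta)-n_t(b_{\delta'})$ is then
bounded in $t$. So $\sigma_\delta=\sigma_{\delta'}$ for every $\delta'>0$, and
the claim follows on letting $\delta'\to0$.

Now send $t'\to\infty$ and integrate over $t$, using
$\la^2\int_0^\infty\d t\,\ve(t-r)\le C\langle r\rangle$. Together with
\eqref{eq: free part}, this yields
\[
\sup_{t\ge0}n_t(b)\le n_0(b)+\breve CL^{-1-\al}
+\breve C\int_0^\infty\d r\,\langle r\rangle(L+r)^{-2-\al}\le\breve CL^{-\al}.
\]
Since $L^{-1}\le\min(1,\delta)$, Theorem \ref{thm: soft} is proved. \qed

\appendix

\section{One-particle estimates}\label{app: one}

This appendix is independent of Sections \ref{sec: hierarchy} and
\ref{sec: proofs}. Here $C$ may depend on the functions $\psi,\psi',\theta$
that occur in the estimate. Recall that $m_\theta=(1+r_\theta)/2$.

\begin{lemma}\label{lem: one}
Let $\psi,\psi'\in\frh_\al$. There is a $\be\in(\al,1)$ such that, uniformly in
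$\delta,t_c>0$ and $0\le u\le s$,
\begin{enumerate}
\item $|\langle\psi',\psi_s\rangle|\le C\langle s\rangle^{-2-\be}$;
\item $|\langle\psi',\theta(k/\delta)\psi_s\rangle|
 \le C(1+1/\delta+s)^{-2-\al}$;
\item $|\langle\psi'_u,\theta(x/t_c)\psi_s\rangle|\le C\langle s\rangle^{-2-\al}$
 if $s\ge m_\theta t_c$;
\item $|\langle\psi'_u,\theta(x/t_c)\psi_s\rangle|
 \le C\langle s-u\rangle^{-2-\al}$.
\end{enumerate}
\end{lemma}

Since the Fourier supports are bounded, \eqref{eq: symbol} holds for $\psi$ and
$\psi'$ with a common $\be\in(\al,1)$. Choose a smooth $\chi\ge0$, supported in
$1/2\le|k|\le2$, such that $\sum_\ka\chi(k/\ka)=1$ for $k\ne0$. Here and below
$\ka$ runs over $2^{\mathbb Z}$.

We use two elementary bounds. Suppose that $g\in C^n$ is supported in
$\ka/4\le|k|\le4\ka$ and that $|\partial^mg|\le A\ka^{-|m|}$ for $|m|\le n$. For
fixed $v<1$, integrating by parts $n$ times in $|k|$ gives
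\begin{equation}\label{eq: parts}
\Big|\int\d k\,\e^{\i k\cdot x-\i s|k|}g(k)\Big|
\le C_{n,v}\,A\ka^d\langle\ka s\rangle^{-n},\qquad|x|\le vs .
\end{equation}
Secondly, summing geometric series gives
\begin{equation}\label{eq: dyadic}
\sum_{\ka\le\ka_0}\ka^a\langle\ka s\rangle^{-3}\le C_a(1/\ka_0+s)^{-a},
\qquad0<a<3 .
\end{equation}

\subsection{Momentum cutoff: items 1 and 2}

Apply \eqref{eq: parts} to
$g=\chi(k/\ka)\theta(k/\delta)\overline{\hat\psi'}\hat\psi$, with $x=0$, $n=3$
and $A=C\ka^{2+\be-d}$. This function vanishes unless $\ka\le C\min(1,\delta)$,
so \eqref{eq: dyadic} with $a=2+\be$ gives item 2. Without the factor
$\theta(k/\delta)$, the same argument gives item 1.

\subsection{Position cutoff: item 3}

Let $\psi^\ka=\chi(k/\ka)\psi$ and $v=r_\theta/m_\theta<1$. The ball
$B=\{|x|\le r_\theta t_c\}$ is contained in $\{|x|\le vs\}$. We claim that, for
$|m|\le2$,
\begin{equation}\label{eq: local}
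\|\partial_x^m\psi^\ka_s\|_{L^2(B)}\le C\ka^{|m|+1+\be/2}
\langle\ka s\rangle^{-3}\min(1,\ka t_c)^{d/2}.
\end{equation}
If $\ka t_c\le1$, this follows from the pointwise bound \eqref{eq: parts} with
$n=3$ and $A=C\ka^{|m|+(\be-d+2)/2}$.

If $\ka t_c>1$, then $\ka s\ge1/2$. By Plancherel's theorem,
$\zeta=\partial_x^m\psi^\ka$ satisfies
$\|\langle\ka x\rangle^3\zeta\|\le C\ka^{|m|+1+\be/2}$. We have
$\zeta_s=J*\zeta$, where $J$ is the kernel of the multiplier
$\e^{-\i s|k|}\tilde\chi(k/\ka)$. Here $0\le\tilde\chi\le1$ is smooth, is
supported in $1/4\le|k|\le4$, and equals $1$ on the support of $\chi$. Cut
$\zeta$ at $|x|=(1-v)s/2$. The outer part has norm at most
$C\ka^{|m|+1+\be/2}\langle\ka s\rangle^{-3}$, and convolution with $J$ is a
contraction. The contribution of the inner part on $B$ involves $J$ only on
$|x|\le(1+v)s/2$. By \eqref{eq: parts} with $n=d+3$, the $L^1$ norm of $J$ on
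that ball is at most $C\langle\ka s\rangle^{-3}$. Young's inequality completes
the proof of \eqref{eq: local}.

Since $\om^2=-\Delta$, the Leibniz rule and \eqref{eq: local} give
\[
\|\om^l\theta(x/t_c)\psi^\ka_s\|\le C(\ka+1/t_c)^l\min(1,\ka t_c)^{d/2}\,
\ka^{1+\be/2}\langle\ka s\rangle^{-3}
\]
for $l=0$ and $l=2$. By H\"older's inequality the same holds for $l=1+\al/2$.
For this $l$ we have $l\le d/2$, and hence
$(\ka+1/t_c)^l\min(1,\ka t_c)^{d/2}\le(2\ka)^l$. Moreover
$\|\om^{-l}\psi'_u\|=\|\om^{-l}\psi'\|$ is finite because $\be>\al$. Therefore,
by \eqref{eq: dyadic},
\[
|\langle\psi'_u,\theta(x/t_c)\psi_s\rangle|
\le C\sum_{\ka\le C}\ka^{2+(\al+\be)/2}\langle\ka s\rangle^{-3}
\le C\langle s\rangle^{-2-\al}.
\]

\subsection{Position cutoff: item 4}

Put $r=s-u$. The case $r\le1$ is trivial, and the case $s\ge t_c$ follows from
item 3. So let $1\le r\le t_c$ and $u\le t_c$. Write
$\theta(x)=\int\d p\,\tilde\theta(p)\e^{\i p\cdot x}$ with $\tilde\theta$ a
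Schwartz function. Then
\begin{equation}\label{eq: fourier}
\begin{gathered}
\langle\psi'_u,\theta(x/t_c)\psi_s\rangle
=\int\d p\,\tilde\theta(p)\int\d k\,\e^{-\i r|k|}g_p(k),\\
g_p(k)=\overline{\hat\psi'(k+p/t_c)}\,\hat\psi(k)\,\e^{\i u(|k+p/t_c|-|k|)} .
\end{gathered}
\end{equation}
Insert the partition of unity in the $k$-integral, and let
$\ka_0=4\langle p\rangle/r$, so that $\ka_0\ge4|p|/t_c$. By the Cauchy--Schwarz
inequality, the terms with $\ka\le\ka_0$ together contribute at most
$C\ka_0^{2+\be}$.

For $\ka>\ka_0$ we have $|p|/t_c\le|k|/2$ on the support of $\chi(k/\ka)$.
There the mean value theorem and $u\le t_c$ give
$|\partial_k^m\,u(|k+p/t_c|-|k|)|\le C|p|\ka^{-|m|}$. So \eqref{eq: parts}
applies to $\chi(k/\ka)g_p$, with $n=3$ and
$A=C\langle p\rangle^3\ka^{2+\be-d}$. By \eqref{eq: dyadic}, the whole
$k$-integral is at most $C\langle p\rangle^3r^{-2-\be}$. Integrating over $p$
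finishes the proof. \qed

\section{The exponential term is needed}\label{app: sharp}

This appendix supports the comment after Theorem \ref{thm: velocity} and is not
used in the proofs. Suppose that $\dim\mathscr H_\sys\ge2$, and let $e_1$ be the
second lowest eigenvalue of $H_\sys$. Then $j:=j(e_1,e_0)>0$. Take
$\Psi_0=|e_1\rangle\otimes\Omega$, a nonzero radial $\theta$, $t_c=\la^{-2}$ and
$b=\theta(x/t_c)$. We show that, for fixed $\ell\ge1$ and $t=\ell\la^{-2}$,
\begin{equation}\label{eq: kinetic}
\lim_{\la\to0}n_t(b)
=j\,\e^{-j\ell}\int_0^1\d\sigma\,\theta(\sigma)\,\e^{j\sigma}.
\end{equation}
The limits for $\ell=1$ and $\ell=2$ differ. A bound $\breve C(1+t)^{-\al}$ in
\eqref{eq: velocity}, with $\breve C$ independent of $\la$, would force them to
agree.

Solving \eqref{eq: pull} for $n=1$ gives
$a(f)\Psi_t=-\i\la\int_0^t\d u\,\langle f,\phi_u\rangle\e^{-\i uH}D\Psi_{t-u}$.
Summing $\|a(b^{1/2}f)\Psi_t\|^2$ over $f$ in an orthonormal basis, we get
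\[
n_t(b)=2\la^2\,\mathrm{Re}\int_0^t\d u\int_0^{t-u}\d r\,
\langle\phi_u,b\phi_{u+r}\rangle\,
\langle D\Psi_{t-u},\e^{-\i rH}D\Psi_{t-u-r}\rangle .
\]
Substitute $u=\sigma\la^{-2}$. By item 4 of Lemma \ref{lem: one} and dominated
convergence, we may let $\la\to0$ at fixed $\sigma$ and $r$. By
\eqref{eq: fourier}, the first factor tends to $\theta(\sigma)h(r)$. By
Duhamel's formula and \eqref{eq: energy}, the second factor equals
\[
\sum_\nu\e^{\i r\nu}\Tr[DD_\nu\,G_{t-u}(\emptyset)]+\caO(|\la|r),
\]
where $G_s(\emptyset)$ is the reduced density matrix of $\Psi_s$.

For this initial state we can take $\caS=\{0\}$, so \eqref{eq: a priori} gives
$Q_s(\emptyset)=\caO(\la^2)$ and $R_s(\emptyset)=\caO(\la^4)$. By
\eqref{eq: corrected} and \eqref{eq: similarity},
\[
G_{t-u}(\emptyset)\ \longrightarrow\ \e^{(\ell-\sigma)\overline\caM}P_{e_1}
=\e^{-j(\ell-\sigma)}P_{e_1}+(1-\e^{-j(\ell-\sigma)})P_{e_0}.
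\]
The $r$-integral now produces the numbers $c_\nu$, and
$2\,\mathrm{Re}\sum_\nu c_\nu\Tr[DD_\nu P_e]=j_e$. Since $j_{e_1}=j$ and
$j_{e_0}=0$, this proves \eqref{eq: kinetic}.

\end{document}
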